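\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,paralist,hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{ex}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\textup{(L4$_\psi$)}}
\newcommand{\Lx}{\textup{(L4$'_\psi$)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal conditions in Herglotz' variational principle]{Optimal conditions on the time and space dependence in Herglotz' variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35F21, 49L25}
\keywords{Herglotz' variational principle, Lipschitz regularity, Lavrentiev phenomenon, viscosity solution.}

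\begin{document}

\begin{abstract}
Cannarsa, Cheng, Jin, Wang and Yan proved a Lipschitz estimate for the minimizers in Herglotz' variational principle when $L_t$ grows at most linearly in $L$. We find the exact range of exponents $\beta$ for which $|L_t|\le C(1+|L|)^\beta$ is enough. If $L$ grows at least like $|v|^p$, the range is $\beta\le2$ for $p\ge2$, and $\beta<1+2\sqrt{p-1}/p$ for $1<p<2$. We also find the range under every $(p,q)$-growth condition, and the analogous range for $L_x$. At the exponent $2$ the borderline is an integral condition of Nagumo type. For arbitrary superlinear Lagrangians, the same integral condition is the sharp one for the Lax-Oleinik evolution to be a continuous viscosity solution of
\[
D_tu+H(t,x,D_xu,u)=0.
\]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Convexity and superlinear growth give absolutely continuous minimizers of the action
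\[
\int_a^bL(s,\xi(s),\dot\xi(s))\,ds,
\]
but they do not give bounded velocities. In the examples of Ball and Mizel \cite{BM}, which follow that of Mani\`a \cite{Mania}, a smooth strictly convex Lagrangian has singular minimizers. This cannot happen in the autonomous case \cite{CV,AAB,DMF}, so one wants to know how strongly $L$ may depend on time. The usual hypothesis is $|L_t|\le C(1+|L|)$, or its nonsmooth form, called condition (S). It is used for Lipschitz regularity in \cite{BeMa,Mar1} and to exclude the Lavrentiev phenomenon in \cite{Mar2}. See \cite{PV} for a variant with bounded variation in time.

In Herglotz' variational principle the Lagrangian also depends on the action itself, through the equation
\begin{equation}\label{eq:cara}
\dot u_\xi(s)=L(s,\xi(s),\dot\xi(s),u_\xi(s)),\qquad u_\xi(a)=u_0.
\end{equation}
Continuing \cite{CCWY}, Cannarsa, Cheng, Jin, Wang and Yan \cite[Theorem 2.5]{CCJWY} obtained an a priori Lipschitz estimate for the minimizers of $u_\xi(b)$. They work with strictly convex $C^1$ Lagrangians and assume one of the conditions
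\[
\text{(L4)}\quad |L_t|\le C_1+C_2L,\qquad\qquad
\text{(L4$'$)}\quad \max\{|L_x|,|L_v|\}\le C_1+C_2L .
\]
In this paper we determine how far each of them can be relaxed.

\subsection{Assumptions on $L$}

Only compact time intervals matter, and we normalize to $[0,1]$. Let $L=L(t,x,v,r)$ be a real Borel function on $[0,1]\times\R^n\times\R^n\times\R$. We always assume:
\begin{enumerate}[(L1)]
\item $L$ is convex in $v$.
\item $\theta_0(|v|)-c_0\le L(t,x,v,0)\le\overline\theta_0(|v|)$, where $c_0\ge0$ and $\theta_0,\overline\theta_0:[0,\infty)\to[0,\infty)$ are nondecreasing and superlinear.
\item $L$ is $K$-Lipschitz in $r$.
\end{enumerate}
We write $\theta_0^*(z)=\sup_{\varrho\ge0}\{z\varrho-\theta_0(\varrho)\}$. Let $1<p<\infty$ and $p\le q\le\infty$. We say that $L$ has \emph{$(p,q)$-growth} if one can take $\theta_0(\varrho)=c\varrho^p$ and, when $q<\infty$, $\overline\theta_0(\varrho)=C(1+\varrho^q)$. Thus $q=\infty$ puts no restriction on $\overline\theta_0$. The relevant parameter is the ratio of the conjugate exponents,
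\[
\kappa=p'/q'\ge1\qquad(\kappa=p'\text{ if }q=\infty).
\]

A \emph{gauge} is a continuous nondecreasing $\psi:[1,\infty)\to[1,\infty)$ with $\psi(2\lambda)\le C\psi(\lambda)$. It is \emph{almost linear} if $\psi(\lambda)=\lambda\omega(\lambda)$, where $\omega$ is nondecreasing and $\omega(\lambda^2)\le D\omega(\lambda)$ for some $D\ge2$. This implies $\omega(\lambda)\le C(1+\log\lambda)^C$. A \emph{Nagumo gauge} is an almost linear gauge such that
\begin{equation}\label{eq:nagumo}
\int_1^\infty\frac{d\lambda}{\psi(\lambda)}=\infty .
\end{equation}
For instance, $\lambda$ and $\lambda(1+\log\lambda)$ are Nagumo gauges, and $\lambda(1+\log\lambda)^{1+\eps}$ is not. We replace (L4) and (L4$'$) by the following conditions, in which $C_1$ is a nondecreasing function.
\begin{itemize}
\item[\Lt] $L$ is locally Lipschitz in $t$ and, for all $(x,v,r)$ and a.e.\ $t$,
\[
|L_t|\le C_1(|r|)\,(1+|L|)\,\psi(1+|L|).
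\]
\item[\Lx] $L$ is locally Lipschitz in $x$ and, for all $(t,v,r)$ and a.e.\ $x$,
\[
|L_x|\le C_1(|r|)\,(1+|L|)\,\psi\Big(1+\frac{|L|}{1+|v|}\Big).
\]
\end{itemize}
The constants and functions in the assumptions in force are called the \emph{data}.

\subsection{Herglotz' variational principle}

Let $0\le a<b\le1$ and $u_0\in\R$. A curve $\xi\in W^{1,1}([a,b],\R^n)$ is \emph{admissible} if $L(s,\xi,\dot\xi,0)$ is integrable. By (L3), this holds exactly when \eqref{eq:cara} has an absolutely continuous solution $u_\xi$ on $[a,b]$, and the solution is then unique. Lipschitz curves are admissible. A \emph{minimizer} is an admissible curve that minimizes $u_\xi(b)$ among the admissible curves with the same endpoints. Minimizers exist for all endpoints and all $u_0$ if $L$ is also $C^1$ and strictly convex in $v$ \cite[Proposition 1.2]{CCJWY}.

\subsection{Lipschitz estimates and their optimality}

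\begin{The}\label{thm:lip}
Suppose that \textup{(L1)--(L3)} and one of the following conditions hold.
\begin{enumerate}[\rm(a)]
\item $L$ has $(p,q)$-growth with $\kappa\le2$, and satisfies \Lt{} with a Nagumo gauge.
\item $L$ has $(p,q)$-growth with $\kappa>2$, and satisfies \Lt{} with $\psi(\lambda)=\lambda^\sigma$, where $0<\sigma<2\sqrt{\kappa-1}/\kappa$.
\item $L$ satisfies \Lt{} with a gauge such that, for all large $k$,
\[
\int_1^\infty\psi(\lambda)\,\psi\big(\theta_0^*(k\psi(\lambda))\big)\,\frac{d\lambda}{\lambda^2}<\infty .
\]
\item $L$ satisfies \Lx{} with a Nagumo gauge.
\end{enumerate}
Then for every $R>0$ there is $F>0$, depending only on $R$ and the data, such that every minimizer with $|u_0|\le R$ and $|\xi(b)-\xi(a)|\le R(b-a)$ satisfies
\[
\operatorname*{ess\,sup}_{s\in[a,b]}|\dot\xi(s)|\le F .
\]
\end{The}

The estimate of \cite{CCJWY} is contained in (c) with $\psi\equiv1$ and in (d) with $\psi(\lambda)=\lambda$. No bound on $L_v$ is needed. If $\theta_0(\varrho)=\varrho\log(1+\varrho)$, then (c) allows every power of $1+\log\lambda$. The next theorem shows that (a), (b) and (d) are sharp.

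\begin{The}\label{thm:sharp}
Let $n=1$, $1<p<\infty$ and $p\le q\le\infty$. Suppose that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\psi(\lambda)=\lambda^\sigma$ with $\sigma>1$;
\item $p<q$, and $\psi$ is an almost linear gauge for which \eqref{eq:nagumo} fails;
\item $\kappa>2$, and $\psi(\lambda)=\lambda^\sigma$ with $\sigma=2\sqrt{\kappa-1}/\kappa$.
\end{enumerate}
Then there is a $C^\infty$ Lagrangian $L(t,x,v)$ with $L_{vv}>0$ and $(p,q)$-growth, satisfying \Lt, such that for suitable endpoints minimizers exist and none of them is Lipschitz. In cases \textup{(i)} and \textup{(ii)}, $L$ also satisfies \Lx.
\end{The}

Hence, under $(p,q)$-growth, the bound $|L_t|\le C(1+|L|)^\beta$ guarantees Lipschitz minimizers if and only if
\[
\beta\le2\quad\text{when }\kappa\le2,\qquad\qquad
\beta<1+\frac{2\sqrt{\kappa-1}}{\kappa}\quad\text{when }\kappa>2 .
\]
The ranges in the abstract correspond to $q=\infty$. We do not claim that (c) is necessary for a given $\theta_0$, and the borderline at $\beta=2$ is decided only among almost linear gauges.

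As far as we know, these ranges are new also when $L$ does not depend on $r$. The classical method, used in \cite{CV,CCJWY}, controls the energy $L_v\cdot v-L$ through Erdmann's condition. The energy can be as small as $L^{1/\kappa}$, so Gronwall's inequality leads only to $\beta\le1+1/\kappa$. For $p=2$ and $q=\infty$ this is $3/2$, while the true exponent is $2$. Sarychev and Torres \cite{ST} allow superlinear growth of the derivatives, but their hypothesis forces both $L_t$ and $L_x$ to be $O(L^2/|v|)$ for large $|v|$. Part (d) is closer to known results. For $\psi(\lambda)=\lambda$ it is a counterpart of Clarke's generalized Tonelli-Morrey condition for the classical problem \cite{Clarke}.

The proofs have three ingredients.
\begin{enumerate}[(1)]
\item We slow down the fast part of a curve and recover the lost time on its slow part. This idea comes from \cite{AAB,ASC,Cellina}; see also \cite{Mar1,Mar2}. Here we slow down to two different levels of $L$. The higher level makes the shift in time cheap, and the lower one saves action. The result is an inequality for the distribution of $L$ along a minimizer. It can be iterated as long as a certain quadratic polynomial is positive, and the exponent in (b) comes from the discriminant.
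\item For Nagumo gauges we let the level depend on the delay accumulated so far. The reparameterization then solves a differential equation, and \eqref{eq:nagumo} keeps the delay small.
\item The counterexamples use the crossing argument of \cite{Mania,BM}. In case (iii) we add a term close to a total derivative. It makes $L$, and so the permitted size of $L_t$, large, while contributing almost the same action to all competitors.
\end{enumerate}

\subsection{Hamilton-Jacobi equations of contact type}

Let $H(t,x,\cdot,r)$ be the convex conjugate of $L(t,x,\cdot,r)$. The Lax-Oleinik evolution of $\phi:\R^n\to\R$ is
\begin{equation}\label{eq:value}
u(t,x)=\inf\{u_\xi(t):\ \xi\text{ admissible on }[0,t],\ \xi(t)=x,\ u_\xi(0)=\phi(\xi(0))\}.
\end{equation}
Under (L4) or (L4$'$), it is shown in \cite{CCJWY} that $u$ is a viscosity solution of
\begin{equation}\label{eq:HJ}\tag{HJ}
D_tu+H(t,x,D_xu,u)=0\quad\text{in }(0,1)\times\R^n .
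\end{equation}
See \cite{WWY,NWY} for related formulas in the autonomous case. By Theorem \ref{thm:sharp}\,(iii), a Nagumo gauge in \Lt{} does not give Lipschitz minimizers for every superlinear $\theta_0$. It does give the representation formula.

\begin{The}\label{thm:HJ}
Let $L$ be continuous and satisfy \textup{(L1)--(L3)} and \Lt{} with a Nagumo gauge.
\begin{enumerate}[\rm(1)]
\item For given endpoints and $u_0$, the infimum of $u_\xi(b)$ over Lipschitz curves equals its infimum over admissible curves.
\item If $|\phi(y)|\le C(1+|y|)$, then $u$ is finite and continuous on $(0,1]\times\R^n$ and is a viscosity solution of \eqref{eq:HJ}. Moreover, $u(t,y)\to\phi(x)$ as $(t,y)\to(0,x)$ whenever $\phi$ is continuous at $x$.
\end{enumerate}
Conversely, let $\psi$ be almost linear and let \eqref{eq:nagumo} fail. Then there is a smooth $L$ with $L_{vv}>0$, satisfying \textup{(L1)--(L3)} and \Lt, for which \textup{(1)} is false and $u$ is discontinuous for some bounded Lipschitz $\phi$.
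\end{The}

Part (1) should be compared with \cite{BBCLM}, where the Lavrentiev gap is excluded for classical scalar problems under a balance condition. In one variable, that condition compares the Lagrangian at times $t$ and $s$ when $|t-s|L$ is bounded. This is the scale of $\psi(\lambda)=\lambda$.

\begin{ex}
Let $L=|v|^2+a(t,x)^2|v|^6-r$, where $a$ is bounded, Borel, and Lipschitz in $t$ uniformly in $x$. Since $2|a||v|^6\le|v|^2(|v|^2+a^2|v|^6)$, Theorem \ref{thm:lip}\,(a) applies with $\psi(\lambda)=\lambda$. For $a=\sin(t-x_1)$, neither (L4) nor (L4$'$) holds.
\end{ex}

Section 2 contains the proof of Theorem \ref{thm:lip} and the necessary conditions that follow from it. Section 3 treats the Lax-Oleinik evolution. The counterexamples are in Section 4, and two elementary facts on differential equations are in Appendix A.

\section{Reparameterization and Lipschitz estimates}

\subsection{Normalization and a priori estimates}\label{sec:norm}

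Let $\xi$ be admissible on $[a,b]$ and put $h=b-a$. The Lagrangian $L(a+hs,\xi(a)+hy,v,u_0+hr)$ satisfies the same assumptions as $L$, with data controlled by the original data and a bound for $|u_0|$. The pair $(\xi,u_\xi)$ becomes
\[
\big(h^{-1}(\xi(a+hs)-\xi(a)),\ h^{-1}(u_\xi(a+hs)-u_0)\big),
\]
and velocities and minimality are preserved. So we assume throughout this section that
\[
[a,b]=[0,1],\qquad u_\xi(0)=0,\qquad u_\xi(1)\le M
\]
for some $M\ge0$. For the minimizers in Theorem \ref{thm:lip}, comparison with a segment gives such an $M$ depending only on $R$ and the data. \emph{All constants in this section depend only on $M$ and the data.} The curve $\xi$ is a minimizer only when we say so.

Since $\dot u_\xi\ge-c_0-K|u_\xi|$, Gronwall's inequality, applied forward from $0$ and backward from $1$, gives $|u_\xi|\le U:=e^K(M+c_0)$. Choose $C_0\ge0$ so that
\[
\cL:=L+C_0\ge1+\max\{|v|,\theta_0(|v|)\}\qquad\text{for }|r|\le U.
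\]
For $|r|\le U$, conditions \Lt{} and \Lx{} give, respectively,
\begin{equation}\label{eq:der}
|\cL_t|\le C\cL\,\psi(\cL),\qquad\qquad|\cL_x|\le C\cL\,\psi\Big(\frac{\cL}{1+|v|}\Big).
\end{equation}
Set
\[
\ell(s)=\cL(s,\xi(s),\dot\xi(s),u_\xi(s)),\qquad A=M+C_0,\qquad B=\{\ell\le2A\}.
\]
Then $\ell\ge1+|\dot\xi|$, $\int_0^1\ell\le A$ and $|B|\ge1/2$. For $\lambda\ge1$ define
\[
T(\lambda)=\int_{\{\ell>\lambda\}}\ell,\qquad
W(\lambda)=\int_0^1\ell\,\psi(\min\{\ell,\lambda\}),\qquad
S(\lambda)=\int_0^1\ell\min\{1,\ell/\lambda\}.
\]

We also need a function $N$ that tells us when slowing down saves action. In cases (a) and (b) of Theorem \ref{thm:lip} we take
\[
N(E)=C_NE^{\bar\kappa},\qquad\bar\kappa=\max\{\kappa,2\}.
\]
In all other situations we take $N(E)=\theta_0^*(2E)$. In both cases $N$ is nondecreasing.

\begin{Lem}\label{lem:N}
The constants $C_N$ and $\lambda_*\ge4A+4$ can be chosen so that $\cL\le\lambda_*/4$ for $|v|\le1$, $|r|\le U$, and so that for every $E\ge\lambda_*$ we have $N(E)\ge E$ and
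\[
\cL\big(s,\xi,E\dot\xi/\ell,u_\xi\big)\le E/4\qquad\text{a.e.\ on }\{\ell>N(E)\}.
\]
\end{Lem}

\begin{proof}
The first two properties hold for large $\lambda_*$ and $C_N\ge1$. Let $\ell>N(E)$. If $N(E)=\theta_0^*(2E)$, then $2E|\dot\xi|\le\theta_0^*(2E)+\theta_0(|\dot\xi|)\le2\ell$. So $E|\dot\xi|/\ell\le1$, which suffices. In cases (a) and (b),
\[
E|\dot\xi|/\ell\le CE\ell^{-1/p'}\le CC_N^{-1/p'}E^{1-1/q'}=CC_N^{-1/p'}E^{1/q}.
\]
Take $C_N$ large. For $q=\infty$ this speed is at most $1$. For $q<\infty$ the corresponding value of $\cL$ is at most $C+E/8$, hence at most $E/4$ when $\lambda_*$ is large.
\end{proof}

\subsection{Slowing down a curve}

In this subsection and the next we assume \Lt. Let $0\le\gamma\le1/2$, and let $z$ be a bounded measurable function with
\[
\min\{\ell,\lambda_*\}\le z\le\ell .
\]
In particular $z=\ell$ on $B$. Define
\begin{equation}\label{eq:change}
w=\frac\ell z-\gamma\one_B\ge\frac12,\qquad\tau(s)=\int_0^sw,\qquad d(s)=\tau(s)-s,\qquad\eta=\xi\circ\tau^{-1}.
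\end{equation}
The curve $\eta$ is defined on $[0,\tau(1)]$ and has the same endpoints as $\xi$. It is Lipschitz, because $|\dot\xi|\le\ell\le2zw$. We always take $u_\eta(0)=0$.

\begin{Lem}\label{lem:slow}
There is $\eps_0\in(0,1]$ with the following property. Suppose that $\tau(1)\le1$ and $|d|\psi(z)\le\eps_0$ a.e. Then for all $E\ge\lambda_*$ and all measurable $G\subset\{\ell>N(E),\ z\le E\}$,
\[
u_\eta(\tau(1))-u_\xi(1)\le C\Big(\gamma+\int_0^1|d|\,\psi(z)\,\ell\Big)-c\int_G\ell .
\]
\end{Lem}

\begin{proof}
Put $f_s(t)=\cL(t,\xi(s),\dot\xi(s)/w(s),u_\xi(s))$. Off $B$ we have $w\ge1$, and convexity gives
\[
wf_s(s)\le\ell+(w-1)\cL(s,\xi,0,u_\xi).
\]
On $B$ we have $w=1-\gamma$ and $|\dot\xi|\le2A$, and convexity gives
\[
wf_s(s)\le(1-2\gamma)\ell+\gamma\,\cL(s,\xi,2\dot\xi,u_\xi).
\]
In both cases $wf_s(s)\le\ell+C|w-1|$ and $f_s(s)\le Cz$. The set $G$ is disjoint from $B$, and on $G$ we have $z\ge\lambda_*$ and $\ell>N(z)$. So $wf_s(s)\le\ell/4$ on $G$, by Lemma \ref{lem:N}.

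If $\eps_0$ is small, then \eqref{eq:der}, Lemma \ref{lem:ode} and the doubling of $\psi$ give
\[
w\,|f_s(\tau(s))-f_s(s)|\le Cw\,|d|\,z\psi(z)\le C|d|\,\psi(z)\,\ell .
\]
The function $\Delta$ of Lemma \ref{lem:comp} therefore satisfies
\[
\Delta=wf_s(\tau(s))-\ell-C_0(w-1)\le C|w-1|+C|d|\psi(z)\ell-\tfrac34\ell\,\one_G .
\]
The negative part of $w-1$ is $\gamma\one_B$, and $\int_0^1(w-1)\le0$. Hence $\int_0^1|w-1|\le2\gamma$, and Lemma \ref{lem:comp} completes the proof.
\end{proof}

The function $S$ is nonincreasing and, for $\lambda,\mu\ge1$,
\begin{equation}\label{eq:S}
\max\{T(\lambda),1/\lambda\}\le S(\lambda)\le A,\qquad S(\lambda)\le T(\mu)+A\mu/\lambda .
\end{equation}
If $\psi$ is almost linear, then also $W\le\psi S$. In the next lemma the level $z$ depends on the delay $d$.

\begin{Lem}\label{lem:adapt}
Let $\psi$ be almost linear. Suppose that
\[
0<\eps\le\eps_0,\qquad\lambda_*\le\lambda<\mu,\qquad
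\eps\int_\lambda^\mu\frac{d\varrho}{\psi(\varrho)}\ge T(\lambda),\qquad0\le\delta\le\frac{\eps}{\psi(\mu)} .
\]
Then there is a Lipschitz curve $\eta$ on $[0,1-\delta]$, with the same endpoints as $\xi$, such that
\[
u_\eta(1-\delta)-u_\xi(1)\le C\Big(\eps+\frac1\lambda\Big)S(\lambda)-c\,T(N(\mu)).
\]
\end{Lem}

\begin{proof}
Define an even function $\Lambda:\R\to[\lambda,\mu]$ by letting $\psi(\Lambda(y))$ be the point of $[\psi(\lambda),\psi(\mu)]$ nearest to $\eps/|y|$, with $\Lambda(0)=\mu$. It is Lipschitz, since $\psi(\varrho')-\psi(\varrho)\ge\varrho'-\varrho$ for $\varrho'\ge\varrho$. For $\gamma\ge0$ solve
\[
\dot d=\Big(\frac{\ell}{\Lambda(d)}-1\Big)_+-\gamma\one_B,\qquad d(0)=0 .
\]
The right side is Lipschitz in $d$ with an integrable constant. So the solution is unique and depends continuously on $\gamma$. We have $d(1)\ge0$ for $\gamma=0$, and always $d(1)\le T(\lambda)/\lambda-\gamma/2$. Hence we can choose $\gamma$ with
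\[
d(1)=-\delta,\qquad0\le\gamma\le2\Big(\frac{T(\lambda)}\lambda+\delta\Big)\le\frac{2A+2}{\lambda}\le\frac12 .
\]
For $z=\min\{\ell,\Lambda(d)\}$, this $d$ is the function defined in \eqref{eq:change}, and $\tau(1)=1-\delta$.

Let $\Theta(y)=\int_0^y\Lambda$, an odd increasing function. Then $\frac d{ds}\Theta(d)\le\ell\,\one_{\{\ell>\lambda\}}$. Integrating over $[0,s]$ and over $[s,1]$, we get
\[
-\mu\delta-T(\lambda)\le\Theta(d(s))\le T(\lambda).
\]
Put $y_0=\eps/\psi(\lambda)$. Since $\psi(\varrho)/\varrho$ is nondecreasing, $\mu\delta\le\lambda y_0$. By the layer cake formula,
\[
\Theta(y_0)=\lambda y_0+\eps\int_\lambda^\mu\frac{d\varrho}{\psi(\varrho)}\ge\mu\delta+T(\lambda).
\]
Thus $|d|\le y_0$, and consequently $|d|\psi(z)\le|d|\psi(\Lambda(d))\le\eps$. Where $\ell\le\lambda$ we have the better bound $|d|\psi(z)\le y_0\psi(\ell)\le\eps\ell/\lambda$. So $\int_0^1|d|\psi(z)\ell\le\eps S(\lambda)$. Also $\delta\le\eps/\lambda\le\eps S(\lambda)$, which gives $\gamma\le2(\eps+1/\lambda)S(\lambda)$. Now apply Lemma \ref{lem:slow} with $E=\mu$ and $G=\{\ell>N(\mu)\}$.
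\end{proof}

\subsection{A tail inequality for minimizers}

\begin{Lem}\label{lem:tail}
There is $C_2\ge\lambda_*$ such that, if $\xi$ is a minimizer, $\lambda\ge1$ and $E\ge C_2W(\lambda)$, then
\begin{equation}\label{eq:tail}
T(N(E))\le\frac{E\,T(\lambda)}{\lambda}.
\end{equation}
In particular, if $\int_0^1\ell\,\psi(\ell)\le W_*<\infty$, then $\ell\le N(C_2W_*)$ a.e.
\end{Lem}

\begin{proof}
Since $W\ge1$, we have $N(E)\ge E\ge\lambda_*$. Suppose that \eqref{eq:tail} fails. Then $E<\lambda$, because $T$ is nonincreasing. It follows that $T(\lambda)\psi(\lambda)\le W(\lambda)<\lambda/C_2$. So we can choose $\delta$ with
\[
\frac{T(\lambda)}\lambda<\delta<\min\Big\{\frac{T(N(E))}{E},\ \frac1{C_2\psi(\lambda)}\Big\},
\]
and then a set $G\subset\{\ell>N(E)\}$ with $\int_G\ell=E\delta$.

Let $z=E$ on $G$ and $z=\min\{\ell,\lambda\}$ elsewhere. Then $z\le\min\{\ell,\lambda\}$ everywhere and $\int_0^1(\ell/z-1)\le2\delta$. Define $\gamma$ by $\gamma|B|=\int_0^1(\ell/z-1)$. We obtain
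\[
\tau(1)=1,\qquad\gamma\le4\delta\le4/C_2,\qquad|d|\le2\delta,\qquad|d|\psi(z)\le2/C_2 .
\]
For large $C_2$, Lemma \ref{lem:slow} applies. By minimality, $cE\delta\le C(4\delta+2\delta W(\lambda))\le6C\delta W(\lambda)$. This is impossible if $C_2>6C/c$.

For the last assertion, take $E=C_2W_*$ and let $\lambda\to\infty$.
\end{proof}

\begin{Lem}\label{lem:boot}
Let $\xi$ be a minimizer in case \textup{(a)} or \textup{(b)}. Suppose that $\psi(\lambda)\le C\lambda^\sigma$ and $T(\lambda)\le C\lambda^{-\alpha_0}$ for $\lambda\ge1$, where $0\le\alpha_0<\sigma$. If
\[
Q(\alpha):=\bar\kappa\alpha^2+(2-\bar\kappa\sigma)\alpha+1-\sigma>0\qquad\text{on }[\alpha_0,\sigma],
\]
then $\ell$ is essentially bounded in terms of these constants, $M$ and the data.
\end{Lem}

\begin{proof}
Suppose that $T(\lambda)\le C\lambda^{-\alpha}$ for some $\alpha\in[\alpha_0,\sigma)$. Then
\[
W(\lambda)\le C\Big(A+\int_1^\lambda\varrho^{\sigma-1}T(\varrho)\,d\varrho\Big)\le C\lambda^{\sigma-\alpha}.
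\]
Lemma \ref{lem:tail}, with $E$ a multiple of $\lambda^{\sigma-\alpha}$, gives $T(C\lambda^{\bar\kappa(\sigma-\alpha)})\le C\lambda^{\sigma-2\alpha-1}$. Since $T\le A$, it follows that $T(\lambda)\le C\lambda^{-\alpha'}$ for all $\lambda\ge1$, where
\[
\alpha'=\frac{1+2\alpha-\sigma}{\bar\kappa(\sigma-\alpha)}=\alpha+\frac{Q(\alpha)}{\bar\kappa(\sigma-\alpha)} .
\]
Let $Q_0=\min_{[\alpha_0,\sigma]}Q$. Each step raises the exponent by at least $Q_0/(\bar\kappa\sigma)$, and we are free to lower the exponent. So after a bounded number of steps the estimate holds with a fixed $\alpha\in[\alpha_0,\sigma)$ such that $\bar\kappa(\sigma-\alpha)^2<Q_0$. One more step gives $\alpha'>\sigma$. Then $\int_0^1\ell\,\psi(\ell)\le C$, and Lemma \ref{lem:tail} bounds $\ell$.
\end{proof}

\subsection{Lipschitz estimates}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\xi$ be a minimizer. Recall that $|\dot\xi|\le\ell$.

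\medskip
\noindent\textbf{Case (a).} Here $N(E)=C_NE^2$. Most of the work is to obtain some power decay of $T$, with uniform constants.

\smallskip
\noindent\textbf{Step I: Decay by a fixed factor.} Let $\vartheta=D^{-7}$. We claim that there is $m\ge\lambda_*$ such that
\begin{equation}\label{eq:step1}
m\le\lambda<\mu\quad\text{and}\quad\int_\lambda^\mu\frac{d\varrho}{\psi(\varrho)}\ge mS(\lambda)\qquad\Longrightarrow\qquad S(\mu^4)\le\vartheta S(\lambda).
\end{equation}
Apply Lemma \ref{lem:adapt} with $\eps=1/m$ and $\delta=0$. Minimality gives $T(C_N\mu^2)\le CS(\lambda)/m$. By \eqref{eq:S},
\[
S(\mu^4)\le T(C_N\mu^2)+C\mu^{-2},\qquad\mu^{-2}\le\lambda^{-2}\le S(\lambda)/m .
\]
So \eqref{eq:step1} holds for large $m$.

\smallskip
\noindent\textbf{Step II: Use of the Nagumo condition.} Put
\[
\lambda_k=m^{2^k},\qquad S_k=S(\lambda_k),\qquad\omega_k=\omega(\lambda_k),\qquad h_k=\frac1m\int_{\lambda_k}^{\lambda_{k+1}}\frac{d\varrho}{\psi(\varrho)} .
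\]
Then $\omega_{k+1}\le D\omega_k$, and $\sum h_k=\infty$ by \eqref{eq:nagumo}. The substitution $\varrho\mapsto\varrho^2$ gives $h_{k+1}\ge h_k/D$. By \eqref{eq:step1}, for $j\ge k$,
\begin{equation}\label{eq:step2}
h_k+\dots+h_j\ge S_k\qquad\Longrightarrow\qquad S_{j+3}\le\vartheta S_k .
\end{equation}
Choose $k_*$ with $h_0+\dots+h_{k_*}>8A$. We claim that $S_k\le h_k$ for some $k\le k_*$.

Suppose not. Let $k_0=0$. Given $k_i$, let $j_i\ge k_i$ be the least index with $h_{k_i}+\dots+h_{j_i}\ge S_{k_i}$, and put $k_{i+1}=j_i+3$. By \eqref{eq:step2}, $S_{k_i}\le2^{-i}A$. Consider the terms $h_k$ with $k_i\le k<k_{i+1}$ and $k\le k_*$. Those with $k<j_i$ have sum less than $S_{k_i}$. There are at most three others, and each satisfies $h_k<S_k\le S_{k_i}$. Hence $h_0+\dots+h_{k_*}\le4\sum_iS_{k_i}\le8A$, a contradiction.

Fix $k\le k_*$ with $S_k\le h_k$. By \eqref{eq:step2} and induction on $i$,
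\[
S_{k+3i}\le\vartheta^iS_k\le D^{-3i}h_k\le h_{k+3i}.
\]
Therefore the numbers $Z_j=\omega_j^2S_j$ satisfy
\begin{equation}\label{eq:Z}
Z_{k+3i}\le D^{-i}\omega_{k_*}^2A\qquad\text{for all }i\ge0.
\end{equation}

\smallskip
\noindent\textbf{Step III: Power decay.} Apply Lemma \ref{lem:tail} with $E=C_2\lambda\omega(\lambda)S(\lambda)\ge C_2W(\lambda)$. Together with \eqref{eq:S}, it gives
\[
S(\lambda^2)\le T(N(E))+AN(E)\lambda^{-2}\le C\omega(\lambda)^2S(\lambda)^2 .
\]
Thus $Z_{j+1}\le C_3Z_j^2$ for all $j$. Once $C_3Z_j\le1/2$, this inequality persists. So by \eqref{eq:Z} there is an index $j_*$, depending only on $M$ and the data, with $C_3Z_{j_*}\le1/2$. Then $C_3Z_j\le2^{-2^{j-j_*}}$ for $j\ge j_*$. As $\lambda_j=m^{2^j}$ and $T\le Z_j$ on $[\lambda_j,\lambda_{j+1}]$, we conclude that $T(\lambda)\le C\lambda^{-\alpha_0}$ for a constant $\alpha_0\in(0,1)$.

\smallskip
\noindent\textbf{Step IV: Conclusion.} For every $\sigma>1$ we have $\psi(\lambda)\le C_\sigma\lambda^\sigma$. Since $\bar\kappa=2$,
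\[
Q(\alpha)=2\alpha^2-(\sigma-1)(1+2\alpha).
\]
This is positive on $[\alpha_0,\sigma]$ when $\sigma$ is close to $1$, and Lemma \ref{lem:boot} applies.

\medskip
\noindent\textbf{Case (b).} Now $\bar\kappa=\kappa$, and the discriminant of $Q$ is $\kappa^2\sigma^2-4(\kappa-1)<0$. Since $T\le A$, Lemma \ref{lem:boot} applies with $\alpha_0=0$.

\medskip
\noindent\textbf{Case (c).} Put $\mu_j=N(C_2A\psi(2^j))$. Since $W\le A\psi$, Lemma \ref{lem:tail} gives $T(\mu_j)\le C2^{-j}\psi(2^j)$. By monotonicity, the integral condition implies $\sum_j2^{-j}\psi(2^j)\psi(\mu_{j+1})\le C$. In particular $T(\mu_j)\to0$, and
\[
\int_0^1\ell\,\psi(\ell)\le A\psi(\mu_0)+\sum_{j\ge0}T(\mu_j)\psi(\mu_{j+1})\le C .
\]
The last assertion of Lemma \ref{lem:tail} bounds $\ell$.

\medskip
\noindent\textbf{Case (d).} Let $g=\ell/(1+|\dot\xi|)\ge1$. For $\lambda_*\le\lambda<\operatorname{ess\,sup}g$, put
\[
G=\{g>\lambda\},\qquad\delta=\int_G\frac\ell g=\int_G(1+|\dot\xi|)>0,\qquad\gamma=\frac1{|B|}\int_G\dot\xi\in\R^n .
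\]
The sets $G$ and $B$ are disjoint. Define $\eta$ by $\eta(0)=\xi(0)$ and $\dot\eta=(1-\one_G)\dot\xi+\gamma\one_B$. Then $\eta(1)=\xi(1)$, $|\gamma|\le2\delta$ and $|\eta-\xi|\le2\delta$.

Suppose first that $\delta\psi(\lambda)\le\eps_1$, where $\eps_1$ is a small constant. We estimate $\Delta=\cL(s,\eta,\dot\eta,u_\xi)-\ell$. On $G$ we have $\Delta\le\lambda_*/4-\ell\le-\ell/2$. Off $G$, apply Lemma \ref{lem:ode} to $\cL(s,\cdot,\dot\xi,u_\xi)/(1+|\dot\xi|)$ on the segment from $\xi(s)$ to $\eta(s)$. The bound \eqref{eq:der} holds along every segment, because its right side is continuous in $x$. We get
\[
|\cL(s,\eta,\dot\xi,u_\xi)-\ell|\le C\delta\,\ell\,\psi(g).
\]
On $B$, the change of velocity adds at most $C|\gamma|$, since $\cL$ is convex in $v$ and uniformly bounded for bounded $v$. So $\Delta\le C\delta\,\ell\,\psi(g)$ off $G$, and $\eta$ is admissible. Lemma \ref{lem:comp} with $w\equiv1$ and minimality give
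\[
\lambda\delta\le\int_G\ell\le C\delta\int_{\{g\le\lambda\}}\ell\,\psi(g)\le C\delta\,\frac{\psi(\lambda)}{\lambda}\int_{\{g\le\lambda\}}\ell g .
\]
If instead $\delta\psi(\lambda)>\eps_1$, then $1/\psi(\lambda)\le\delta/\eps_1$. In either case,
\[
\frac c{\psi(\lambda)}\le\int_{\{g>\lambda\}}\frac\ell g+\frac1{\lambda^2}\int_{\{g\le\lambda\}}\ell g .
\]
By Fubini's theorem, the integral of the right side over $\lambda>0$ is $2\int_0^1\ell\le2A$. Hence \eqref{eq:nagumo} gives $\operatorname{ess\,sup}g\le C$. So $\theta_0(|\dot\xi|)\le C(1+|\dot\xi|)$, and superlinearity bounds $|\dot\xi|$.
\end{proof}

\begin{Rem}
When $p=q$, case (a) holds for every almost linear gauge. This explains the restriction $p<q$ in Theorem \ref{thm:sharp}\,(ii). Indeed, replace $\xi$ by its chord on an interval $J\subset[0,1]$. Lemma \ref{lem:comp} gives $\frac1{|J|}\int_J\ell\le C\big(\frac1{|J|}\int_J\ell^{1/p}\big)^p$. By Gehring's lemma \cite{Gehring}, such an inequality on all subintervals implies $\int_0^1\ell^{1+\alpha_0}\le C(\int_0^1\ell)^{1+\alpha_0}$ for some $\alpha_0\in(0,1)$. So Step IV applies directly.
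\end{Rem}

\subsection{Erdmann condition and Herglotz equation}

\begin{Cor}
Under the assumptions of Theorem \ref{thm:lip}, let $L$ be $C^1$ and strictly convex in $v$. Then every minimizer is $C^1$, and along it
\[
\frac d{ds}L_v=L_x+L_rL_v,\qquad
\frac d{ds}\Big\{e^{-\int_a^sL_r}\,(L_v\cdot\dot\xi-L)\Big\}=-e^{-\int_a^sL_r}L_t .
\]
\end{Cor}

\begin{proof}
Let $\zeta:[a,b]\to\R^n$ and $\zeta_0:[a,b]\to\R$ be Lipschitz and vanish at $a$ and $b$. Apply \eqref{eq:comp} to the variation $\xi+\eps\zeta$ and to the time change $\tau=s+\eps\zeta_0$. Since $\dot\xi$ is bounded, we may divide by $\eps$ and pass to the limit under the integral. This gives
\[
\int_a^be^{-\int_a^sL_r}\big(L_x\cdot\zeta+L_v\cdot\dot\zeta\big)=0,\qquad
\int_a^be^{-\int_a^sL_r}\big(L_t\zeta_0+(L-L_v\cdot\dot\xi)\dot\zeta_0\big)=0 .
\]
Both equations follow from the du Bois-Reymond lemma. In particular $L_v(s,\xi,\dot\xi,u_\xi)$ has a continuous representative. Since $L_v$ is continuous and injective in $v$, the bounded function $\dot\xi$ has one too.
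\end{proof}

\section{Applications to Hamilton-Jacobi equations of contact type}

\begin{proof}[Proof of Theorem \ref{thm:HJ}, parts \textup{(1)} and \textup{(2)}]
\ \par\smallskip
\noindent\textbf{Step I: Arriving early.} Let $\xi$ be any admissible curve, normalized as in Section \ref{sec:norm}. Given $\eps\in(0,\eps_0]$, let $\lambda=\max\{\lambda_*,1/\eps\}$. By \eqref{eq:nagumo} there is $\mu$ with $\eps\int_\lambda^\mu d\varrho/\psi(\varrho)\ge A$. The number $\delta_\eps=\eps/\psi(\mu)\le\eps$ depends only on $\eps$, $M$ and the data. For each $\delta\in[0,\delta_\eps]$, Lemma \ref{lem:adapt} gives a Lipschitz curve $\eta$ on $[0,1-\delta]$, with the endpoints of $\xi$, such that
\begin{equation}\label{eq:early}
u_\eta(1-\delta)\le u_\xi(1)+C\eps .
\end{equation}
Taking $\delta=0$ and letting $\eps\to0$ proves (1).

\smallskip
\noindent\textbf{Step II: A priori bounds.} Let $|x|\le R$ and $0<t\le1$. For a curve in \eqref{eq:value}, we have $\dot u_\xi=L(s,\xi,\dot\xi,0)+k(s)u_\xi$ with $|k|\le K$. Hence
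\[
u_\xi(t)\ge e^{-K}\int_0^t\theta_0(|\dot\xi|)-e^K\big(|\phi(\xi(0))|+c_0\big),\qquad
|\phi(\xi(0))|\le C\Big(1+R+\int_0^t|\dot\xi|\Big).
\]
By superlinearity $u(t,x)\ge-C_R$, and the constant curve gives $u(t,x)\le C_R$. Call $\xi$ \emph{almost optimal} if $u_\xi(t)\le u(t,x)+1$. The inequalities above, together with $\dot u_\xi\ge-c_0-K|u_\xi|$, show that such curves satisfy
\begin{equation}\label{eq:almost}
\int_0^t\theta_0(|\dot\xi|)+\sup|\xi|+\sup|u_\xi|\le C_R,\qquad\dot u_\xi\ge-C_R .
\end{equation}
In particular they have a common modulus of continuity. We also have $u_\xi(t)\ge\phi(\xi(0))-C_Rt$ for these curves, and $u(t,x)\le\phi(x)+C_Rt$ from the constant curve. This proves the assertion on the initial datum.

\smallskip
\noindent\textbf{Step III: Continuity.} Let $t,t'\in[1/R,1]$ and $|x|,|x'|\le R$, and let $\xi$ be almost optimal for $(t,x)$. After normalization, $\xi$ satisfies the assumptions of Section \ref{sec:norm} with $M$ and data independent of $\xi$, $t$ and $x$. By \eqref{eq:early}, there is a curve $\eta$ that starts at $\xi(0)$, reaches $x$ at time $t_0=(1-\delta_\eps)t$, and satisfies $u_\eta(t_0)\le u_\xi(t)+C_R\eps$.

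If $|t-t'|+|x-x'|<\delta_\eps/R$, then $|x-x'|<t'-t_0\le2\delta_\eps$. So we can extend $\eta$ to $(t',x')$ by a segment of speed at most $1$. This increases $u_\eta$ by at most $C_R\delta_\eps$. Taking the infimum over $\xi$ gives $u(t',x')\le u(t,x)+C_R\eps$. By symmetry, $u$ is continuous.

\smallskip
\noindent\textbf{Step IV: The equation.} This is the usual dynamic programming argument. Fix $(t,x)$ with $0<t<1$, and $v\in\R^n$. Appending a segment of velocity $v$ to a minimizing sequence for $(t-h,x-hv)$ gives
\[
u(t,x)\le u(t-h,x-hv)+hL(t,x,v,u(t,x))+o(h).
\]
If $\zeta$ is $C^1$ and $u-\zeta$ has a local maximum at $(t,x)$, it follows that $\zeta_t+\zeta_x\cdot v\le L(t,x,v,u(t,x))$ there, for all $v$. So $u$ is a subsolution.

Now let $u-\zeta$ have a local minimum, equal to $0$, at $(t,x)$. For small $h>0$ choose $\xi$ in \eqref{eq:value} with $u_\xi(t)\le u(t,x)+h^2$. For $s\in[t-h,t]$, the definition of $u$ and \eqref{eq:almost} give
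\[
u(s,\xi(s))\le u_\xi(s)\le u_\xi(t)+C_Rh .
\]
Hence $(\xi,u_\xi)\to(x,u(t,x))$ uniformly on $[t-h,t]$ as $h\to0$. For small $h$ we get
\[
h^2\ge\Big[u_\xi(s)-\zeta(s,\xi(s))\Big]_{s=t-h}^{s=t}\ge-\int_{t-h}^t\big\{\zeta_t(s,\xi)+H(s,\xi,\zeta_x(s,\xi),u_\xi)\big\}\,ds .
\]
The function $H$ is continuous, by the continuity of $L$, (L2) and (L3). Dividing by $h$ and letting $h\to0$ shows that $u$ is a supersolution.
\end{proof}

The converse part of Theorem \ref{thm:HJ} is proved at the end of Section \ref{sec:wall}.

\begin{Cor}
Under the assumptions of Theorem \ref{thm:lip}, let $L$ be $C^1$ and strictly convex in $v$, and let $|\phi(y)|\le C(1+|y|)$. Then $u$ is locally Lipschitz on $(0,1]\times\R^n$ and is a viscosity solution of \eqref{eq:HJ}.
\end{Cor}

\begin{proof}
Steps II and IV use only (L1)--(L3) and the continuity of $L$ and $u$. In Step III we may replace $\xi$ by a minimizer with the same endpoints. Its speed is at most $C_R$, by \eqref{eq:almost} and Theorem \ref{thm:lip}. Since $L$ is $C^1$, Lemma \ref{lem:comp} shows that the time change $\tau=(1-\delta)s$ increases the final value by at most $C_R\delta$, for every $\delta\in(0,1/2]$. The extension in Step III then gives $|u(t',x')-u(t,x)|\le C_R\delta$ whenever $|t-t'|+|x-x'|<\delta/R$.
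\end{proof}

\section{Optimality of the assumptions}

In this section $n=1$ and $L$ does not depend on $r$. Minimizers exist by Tonelli's theorem, and their restrictions to subintervals are minimizers. Write $\langle v\rangle=\sqrt{1+v^2}$. Fix a smooth convex $\varphi$ with $\varphi=0$ on $(-\infty,2]$ and $\varphi(z)=z-3$ for $z\ge4$. Then
\[
0\le\varphi'\le1,\qquad(z-3)_+\le\varphi(z)\le z_+ .
\]
Fix also a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$.

\subsection{Failure beyond the Nagumo condition}\label{sec:wall}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, cases \textup{(i)} and \textup{(ii)}]
\ \par\smallskip
\noindent\textbf{Step I: The profile.} Write $\omega(\varrho)=\psi(\varrho)/\varrho$, a nondecreasing doubling function. We need a smooth, decreasing, unbounded and integrable $\lambda:(0,1]\to[1,\infty)$ with
\begin{equation}\label{eq:profile}
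|t\lambda'(t)|\le C\lambda(t),\qquad t\lambda(t)\,\omega\big(\lambda(t)^{1/p'}\big)\ge c .
\end{equation}
In case (i), take $\lambda(t)=t^{-\mu}$, where $\mu=(1+(\sigma-1)/p')^{-1}<1$. In case (ii), take
\[
\lambda(t)=1+\int_1^\infty e^{-t\varrho}\frac{d\varrho}{\omega(\varrho)} .
\]
This function is integrable because \eqref{eq:nagumo} fails. The first bound in \eqref{eq:profile} follows from $t\varrho e^{-t\varrho}\le e^{-t\varrho/2}$ and the monotonicity of $\omega$. Integrating over $[1/t,2/t]$ gives
\begin{equation}\label{eq:lower}
\lambda(t)\ge\frac c{t\,\omega(1/t)}\ge ct^{-1/2}.
\end{equation}
Repeated use of $\omega(\varrho^2)\le D\omega(\varrho)$ then gives $\omega(1/t)\le C\omega(\lambda(t)^{1/p'})$, and the second bound follows.

Put $V=\lambda^{1/p}$ and $X(t)=\int_0^tV\ge tV(t)$. Let $\eps(t)=\eps_1V(t)^{-\nu}$, where $0<\eps_1\le1/3$. Here $\nu=0$ in case (i) and $\nu=\min\{q-p,1\}$ in case (ii).

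\smallskip
\noindent\textbf{Step II: The Lagrangian.} Let
\[
f(\eps,z)=\frac{z-1+\sqrt{(z-1)^2+4\eps}}{2\eps}
\]
be the positive root of $\eps f-1/f=z-1$. It is smooth and convex in $z$, and $f\ge(z-1)/\eps$. Differentiating the equation gives $f_z=f^2/(1+\eps f^2)$ and $f_\eps=-ff_z$. Where $f\ge2$ we have $\frac12+\eps f\le z\le1+\eps f$. So, for $\eps\le1$,
\begin{equation}\label{eq:f}
z\ge\tfrac12,\qquad f\le z/\eps,\qquad z^2f_z\le2f^2,\qquad|\eps f_\eps|\le f\qquad\text{where }f\ge2.
\end{equation}
Define $L=\langle v\rangle^p+P$, where $P=0$ for $t\le0$ and, for $0<t\le1$,
\[
P=\lambda(t)\,\varphi\big(f(\eps(t),z)\big),\qquad z=\frac{1+15\chi(x/X(t))}{2}\cdot\frac v{V(t)} .
\]
The term $P$ is convex in $v$, so $L_{vv}>0$. It vanishes unless $f\ge2$, which forces $v\ge V(t)/16$. Since $V(t)\to\infty$ as $t\to0$, $L$ is smooth. Where $f\ge2$ we have $P\le\lambda z/\eps\le CV^{p+\nu-1}v\le Cv^{p+\nu}$. So $L$ has $(p,q)$-growth.

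It suffices to check \Lt{} and \Lx{} where $f\ge2$. There we have $t|z_t|+X|z_x|\le Cz$ and $1+|v|\le CVz$. We also have $L\ge c\lambda f$, because $\langle v\rangle^p\ge c\lambda$ and $\varphi(f)\ge(f-3)_+$. So \eqref{eq:profile} and \eqref{eq:f} give
\[
|L_t|+(1+|v|)|L_x|\le\frac{C\lambda f^2}{t}\le\frac{CL^2}{t\lambda}\le CL^2\omega(\lambda^{1/p'}).
\]
In this region $L/(1+|v|)\ge c\lambda^{1/p'}$, and both conditions follow.

\smallskip
\noindent\textbf{Step III: The cost of crossing.} Let $\xi$ be absolutely continuous on $[t_0,t_1]$, with $0\le t_0<t_1$. Suppose that $\xi(t_0)=0$, $\xi\le X/2$ and $\xi(t_1)=X(t_1)/2$. Along $\xi$ we have $z=8\dot\xi/V$ and $\varphi(f)\ge(z-2)_+/\eps$. Since $\lambda/(\eps V)$ is decreasing,
\begin{equation}\label{eq:cross}
\int_{t_0}^{t_1}L\ge\frac{\lambda(t_1)}{\eps(t_1)V(t_1)}\int_{t_0}^{t_1}(8\dot\xi-2V)
\ge\frac{2\lambda(t_1)X(t_1)}{\eps(t_1)V(t_1)}\ge\frac{2t_1\lambda(t_1)}{\eps(t_1)} .
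\end{equation}
Since $X(t)/t\to\infty$ as $t\to0$, every Lipschitz curve from $(0,0)$ to $(b,X(b))$ begins with such an arc, with $t_0=0$.

Along the curve $X$ we have $z=1/2$ and $f<2$. So $P=0$ and $L\le2^{p/2}\lambda(t)$ there. At rest, $L=1$.

In case (i), follow $X$ up to the height $X(t_1)/2$ and then rest until time $t_1$. The action of this curve is at most $2^{p/2}t_1\lambda(t_1)/(1-\mu)$. For small $\eps_1$ this is less than the bound \eqref{eq:cross}, whatever $t_1$ is. So no minimizer from $(0,0)$ to $(1,X(1))$ is Lipschitz.

In case (ii), \eqref{eq:lower} gives $t\lambda/\eps\ge cV^\nu/\omega(1/t)\to\infty$ as $t\to0$. Choose $b\in(0,1)$ so that $2t\lambda/\eps\ge1$ on $(0,b]$ and the action of $X$ on $[0,b]$ is at most $1/2$. By \eqref{eq:cross}, every Lipschitz curve with the same endpoints has action at least $1$. So there is a Lavrentiev gap, and no minimizer is Lipschitz.
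\end{proof}

\begin{proof}[Proof of the converse part of Theorem \ref{thm:HJ}]
Take $L$ and $b$ from case (ii), for any $p<q$, and use the reversed Lagrangian $L(b-t,x,-v)$. We have just seen that (1) fails. Let
\[
\phi(y)=\min\{1,\ 2(1-y/X(b))_+\}.
\]
The reversed curve $X$ gives $u(b,0)\le1/2$. For $0<t<b$, a competitor for $u(t,0)$ is the reversal of a curve on $[b-t,b]$ that starts at $0$. If this curve ends below $X(b)/2$, then $\phi$ contributes $1$. Otherwise it crosses $X/2$, and \eqref{eq:cross} applies. Hence $u(t,0)\ge1$, and $u$ is discontinuous at $(b,0)$.
\end{proof}

\subsection{Failure at the critical exponent}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, case \textup{(iii)}]
\ \par\smallskip
\noindent\textbf{Step I: The Lagrangian.} Let $j=\sqrt{\kappa-1}>1$, so that $\sigma=2j/\kappa<1$. Put $\mu=\kappa/(j^2+j)<1$. These exponents satisfy
\begin{equation}\label{eq:exp}
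2-\mu(1+\sigma)=(j+1)(1-\mu)=1-\frac{(j+1)\mu}{\kappa}=1-\frac1j .
\end{equation}
For $t>0$ define the decreasing functions
\[
\rho(t)=\log(3+1/t),\qquad\lambda(t)=1+t^{-\mu}\rho(t)^2,\qquad E(t)=\lambda(t)^{1/\kappa}\rho(t),
\]
and put $X(t)=\int_0^t\lambda^{1/p}$ and $Y(t)=\int_0^t\lambda$. For $x>0$ let $s=s(x)=X^{-1}(x)$ and
\[
z(x,v)=\lambda(s)^{1/p'}v-E(s)=v\,\frac d{dx}Y(s(x))-E(s(x)).
\]
With $m(v)=2^{-p/2}\langle v\rangle^p$, define
\begin{gather*}
L=m(v)+\varphi(z-m(v))+(\langle v\rangle-v)+P,\\
P=t\,\lambda(t)^{1+\sigma}\,\chi\Big(\frac{s(x)}t\Big)\,\varphi\Big(\frac{10z}{\lambda(t)}\Big).
\end{gather*}
The terms containing $z$ are set equal to $0$ for $x\le0$, and $P=0$ for $t\le0$.

Since $1/\kappa\ge1/p'$, we have $z\le\lambda(s)^{1/p'}(v-\rho(s))$. So, for bounded $v$, the function $z$ is negative near $x=0$ and bounded above on $x>0$. For bounded $v$ it follows that $P$ vanishes for small $t$. Hence $L$ is smooth.

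The function $(z,m)\mapsto m+\varphi(z-m)$ is convex and nondecreasing in $m$, and $z$ is affine in $v$. The term $P$ is convex in $v$, and $\langle v\rangle-v$ has positive second derivative. So $L_{vv}>0$. Moreover,
\[
\max\{m,z-3\}\le m+\varphi(z-m)\le\max\{m,z\},\qquad0\le P\le10t\lambda(t)^\sigma z_+\le Cz_+
\]
for $t\le1$. If $q<\infty$, Young's inequality gives $\lambda(s)^{1/p'}v\le|v|^q+\lambda(s)^{1/\kappa}$, so $z\le|v|^q$. Thus $L$ has $(p,q)$-growth, both for $q<\infty$ and for $q=\infty$. Finally, $z\ge\lambda(t)/5$ on the support of $P$, and $|t\lambda'|\le C\lambda$. On that support,
\[
|L_t|\le C\lambda(t)^\sigma z\le Cz^{1+\sigma}\le C(1+L)^{1+\sigma}.
\]
Elsewhere $L_t=0$. This proves \Lt.

\smallskip
\noindent\textbf{Step II: A lower bound for Lipschitz curves.} Let $b$ be small, and let $\xi$ be a Lipschitz curve from $(0,0)$ to $(b,X(b))$. Then $\xi(t)<X(t/2)$ for small $t>0$. Let $t_1\in(0,b)$ be the first positive time with $\xi(t_1)=X(t_1/2)$.

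For $0<h<t_1/2$, let $J_h$ be the interval from the last time before $t_1$ at which $\xi=X(h)$ up to $t_1$. Then $J_h\subset[2h,t_1]$, and $h\le s(\xi(t))\le t/2$ on $J_h$. So the cutoff in $P$ equals $1$ there, and
\begin{equation}\label{eq:null}
\int_{J_h}z(\xi,\dot\xi)\,dt\ge Y(t_1/2)-Y(h)-t_1E(h).
\end{equation}

First take $h=t_1/4$. Since $E(t/4)=o(\lambda(t/2))$ as $t\to0$, the right side of \eqref{eq:null} is at least $\frac15t_1\lambda(t_1/2)$ for small $b$. Also $\int_{J_h}\lambda\le\frac12t_1\lambda(t_1/2)$. Using \eqref{eq:exp}, we get
\[
\int_0^{t_1}P\ge\frac{t_1}2\lambda(t_1)^\sigma\int_{J_h}\big(10z-3\lambda(t)\big)\,dt
\ge\frac14t_1^2\lambda(t_1)^{1+\sigma}\ge\frac14t_1^{1-1/j}\rho(t_1)^{2+2\sigma}.
\]

Next take $h=t_1^{j+1}$. By \eqref{eq:exp} and $1+2/\kappa<2$,
\[
Y(h)+t_1E(h)\le Ch^{1-\mu}\rho(h)^2+Ct_1h^{-\mu/\kappa}\rho(h)^{1+2/\kappa}\le Ct_1^{1-1/j}\rho(t_1)^2 .
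\]
Since $L-P\ge(z-3)_+$, these two estimates and \eqref{eq:null} give
\begin{equation}\label{eq:final}
\int_0^{t_1}L(t,\xi,\dot\xi)\,dt\ge Y(t_1/2)-3t_1+t_1^{1-1/j}\rho(t_1)^2\Big(\frac14\rho(t_1)^{2\sigma}-C\Big),
\end{equation}
where $C$ does not depend on $\xi$ or $b$.

\smallskip
\noindent\textbf{Step III: A better curve.} Follow $X$ on $[0,t_1/2]$ and rest on $[t_1/2,t_1]$. On the first part $s(x)=t$, so $P=0$, $z\le\lambda(t)$, $m\le\lambda(t)$, and $L\le\lambda(t)+1$. On the second part $z<0$ and $L\le2$. The total action is at most $Y(t_1/2)+2t_1$. If $b$ is small, this is less than the right side of \eqref{eq:final} for all $t_1\in(0,b)$. So no Lipschitz curve from $(0,0)$ to $(b,X(b))$ is a minimizer.
\end{proof}

\appendix

\section{Two facts on differential equations}

\begin{Lem}\label{lem:ode}
Let $\psi$ be a gauge, and let $f\ge1$ be locally Lipschitz on an interval, with $|f'|\le C_4f\psi(f)$ a.e. There is $C_5$, depending only on $C_4$ and $\psi$, such that
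\[
f(s)\le z\quad\text{and}\quad C_5|t-s|\psi(z)<1\qquad\Longrightarrow\qquad|f(t)-f(s)|\le C_5|t-s|\,z\psi(z).
\]
\end{Lem}

\begin{proof}
Choose $C_5$ with $2C_4\psi(2z)\le C_5\psi(z)$ for all $z\ge1$. As long as $f\le2z$, we have $|f'|\le C_5z\psi(z)$. So $f$ cannot reach $2z$ between $s$ and $t$, and the estimate follows.
\end{proof}

The next lemma is the variation of constants formula used in \cite{CCWY,CCJWY}.

\begin{Lem}\label{lem:comp}
Let $w\ge1/2$ be integrable on $[0,1]$, and let $\tau(s)=\int_0^sw$ satisfy $\tau(1)\le1$. Let $\xi$ and $\eta$ be admissible on $[0,1]$ and $[0,\tau(1)]$, with $u_\xi(0)=u_\eta(0)$. Put
\[
\Delta(s)=w(s)L\big(\tau(s),\eta(\tau(s)),\dot\eta(\tau(s)),u_\xi(s)\big)-L\big(s,\xi(s),\dot\xi(s),u_\xi(s)\big).
\]
If $\Delta\le P_1-P_2$ with integrable $P_1,P_2\ge0$, then
\[
u_\eta(\tau(1))-u_\xi(1)\le e^K\int_0^1P_1-e^{-K}\int_0^1P_2 .
\]
\end{Lem}

\begin{proof}
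The map $\tau$ is absolutely continuous and increasing, and its inverse is Lipschitz. So $y=u_\eta\circ\tau-u_\xi$ is absolutely continuous and the chain rule holds a.e. We get $\dot y=\Delta+kwy$, where $k$ is a difference quotient of $L$ in $r$ and $|k|\le K$. Hence
\begin{equation}\label{eq:comp}
u_\eta(\tau(1))-u_\xi(1)=\int_0^1e^{\int_s^1kw}\,\Delta(s)\,ds .
\end{equation}
Since $\int_0^1w\le1$, the exponential lies between $e^{-K}$ and $e^K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASC} G. Alberti and F. Serra Cassano. Non-occurrence of gap for one-dimensional autonomous functionals. In \emph{Calculus of variations, homogenization and continuum mechanics (Marseille, 1993)}, pages 1--17. World Scientific, 1994.

\bibitem{AAB} L. Ambrosio, O. Ascenzi, and G. Buttazzo. Lipschitz regularity for minimizers of integral functionals with highly discontinuous integrands. \emph{J. Math. Anal. Appl.}, 142:301--316, 1989.

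\bibitem{BM} J. M. Ball and V. J. Mizel. One-dimensional variational problems whose minimizers do not satisfy the Euler-Lagrange equation. \emph{Arch. Rational Mech. Anal.}, 90:325--388, 1985.

\bibitem{BeMa} P. Bettiol and C. Mariconda. A new variational inequality in the calculus of variations and Lipschitz regularity of minimizers. \emph{J. Differential Equations}, 268:2332--2367, 2020.

\bibitem{BBCLM} M. Borowski, P. Bousquet, I. Chlebicka, B. Lledos, and B. Miasojedow. Discarding Lavrentiev's gap in non-autonomous and non-convex variational problems. arXiv:2410.14995.

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang, and J. Yan. Herglotz' variational principle and Lax-Oleinik evolution. \emph{J. Math. Pures Appl.}, 141:99--136, 2020. Numbering as in arXiv:1907.05769.

\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang, and J. Yan. Herglotz' generalized variational principle and contact type Hamilton-Jacobi equations. arXiv:1804.03411.

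\bibitem{Cellina} A. Cellina. The classical problem of the calculus of variations in the autonomous case: relaxation and Lipschitzianity of solutions. \emph{Trans. Amer. Math. Soc.}, 356:415--426, 2004.

\bibitem{Clarke} F. Clarke. \emph{Functional analysis, calculus of variations and optimal control}. Springer, 2013.

\bibitem{CV} F. H. Clarke and R. B. Vinter. Regularity properties of solutions to the basic problem in the calculus of variations. \emph{Trans. Amer. Math. Soc.}, 289:73--98, 1985.

\bibitem{DMF} G. Dal Maso and H. Frankowska. Autonomous integral functionals with discontinuous nonconvex integrands: Lipschitz regularity of minimizers, DuBois-Reymond necessary conditions, and Hamilton-Jacobi equations. \emph{Appl. Math. Optim.}, 48:39--66, 2003.

\bibitem{Gehring} F. W. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Math.}, 130:265--277, 1973.

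\bibitem{Mania} B. Mani\`a. Sopra un esempio di Lavrentieff. \emph{Boll. Un. Mat. Ital.}, 13:147--153, 1934.

\bibitem{Mar1} C. Mariconda. Equi-Lipschitz minimizing trajectories for non coercive, discontinuous, non convex Bolza controlled-linear optimal control problems. \emph{Trans. Amer. Math. Soc. Ser. B}, 8:899--947, 2021.

\bibitem{Mar2} C. Mariconda. Non-occurrence of gap for one-dimensional non autonomous functionals. arXiv:2201.06155.

\bibitem{NWY} P. Ni, L. Wang, and J. Yan. A representation formula of the viscosity solution of the contact Hamilton-Jacobi equation and its applications. arXiv:2101.00446.

\bibitem{PV} M. Palladino and R. B. Vinter. Regularity of the Hamiltonian along optimal trajectories. arXiv:1912.11863.

\bibitem{ST} A. V. Sarychev and D. F. M. Torres. Lipschitzian regularity of minimizers for optimal control problems with control-affine dynamics. \emph{Appl. Math. Optim.}, 41:237--254, 2000.

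\bibitem{WWY} K. Wang, L. Wang, and J. Yan. Implicit variational principle for contact Hamiltonian systems. \emph{Nonlinearity}, 30:492--515, 2017.

\end{thebibliography}

\end{document}
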